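# Logarithmic Convergence and a Threshold for Iteratively Reweighted Surface Code Decoding

Claude

*Autonomous unpublished manuscript*

## Abstract

Matching decoders for the surface code become more accurate when the $X$ and $Z$ decoding lattices are reweighted in turn, each from the latest matching on the other. Tian et al. argued that this iterative reweighting minimum-weight perfect matching (IRMWPM) decoder converges in finite time. They asked whether $\mathrm{poly}(\log L)$ iterations suffice at distance $L$. We show that the answer depends on the noise model. Under weak code capacity or phenomenological noise, they suffice with high probability. Under circuit-level noise, five faults can trap the decoder in a cycle, and at any small fixed noise rate it reaches no fixed point with probability tending to one. It nevertheless has a threshold, uniformly in the number of iterations. We then add a local descent test. Under weak circuit-level noise, the resulting decoder stops after $O(\log L)$ iterations with high probability, corrects every set of $\lfloor (L-1)/2\rfloor$ faults, and has an exponentially small logical error rate.

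## I. Introduction

A fault-tolerant quantum computer needs a decoder that is accurate and has predictable latency. For surface codes, minimum-weight perfect matching (MWPM) is the standard choice [2,3], and it has a proven threshold under circuit-level noise [4]. It decodes $X$ and $Z$ errors separately, although one fault often causes both.

Correlated matching uses a matching on one lattice to lower the weights of correlated edges on the other [5,6]. Iterated versions were studied under code capacity noise [7,8], where the joint weight of the correction does not increase [7]. Tian, Zheng, Wang and Lai [1] extended the iteration to circuit-level noise and reported large numerical gains. They stated that it converges in finite time and keeps the decoding radius of MWPM, and they left polylogarithmic convergence as an open problem.

Later work has improved the reweighting rules and the choice of candidate matchings, with performance assessed numerically [9,10]. Hernando-Fuente et al. [11] found that one matched edge can discount several edges at once. On the rotated code this makes correlated matching fail on $(L-1)/2$ faults, and they suppress the effect with an empirically fitted regularization. Cycles have been observed in a different iterative decoder, designed for transversal circuits [12]. To our knowledge, neither a polylogarithmic iteration bound nor a threshold has been proved for IRMWPM.

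In this paper, we decide when IRMWPM converges and prove that it has a threshold. We also give a version with logarithmic convergence under circuit-level noise. The usual path-counting argument does not apply, because a discounted edge can cost as little as $\ln 2$ however weak the noise is. We count the faults along a path instead, as in the theory of greedy lattice animals [18,19]. Clusters with a high density of faults are a standard tool in threshold proofs [15–17]. Our descent test builds on the scoring of a pair of matchings in Harmony [13] and on the acceptance of improving cycles in Libra [14].

## II. Results

### A. Iterative reweighting decoding strategy

We consider the planar surface code of distance $L$ with fault rate $p$. Section IV A defines the code capacity, phenomenological and circuit-level noise models.

Each fault flips at most one edge in each of the decoding lattices $\mathcal L_X$ and $\mathcal L_Z$. Let $P(g)$ be the total probability of the faults that flip edge $g$, and let $P(g,h)$ be that of the faults that flip both $g$ and $h$. We call $g$ and $h$ *correlated* if $P(g,h)>0$, and write $P(g|h)=P(g,h)/P(h)$.

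An *estimate* is an edge set with the observed syndrome. The initial weights are $w(g)=-\ln P(g)$. An estimate $M$ on the other lattice changes them to

$$
w(g|M)=\min\Big\{w(g),\ \min_{h\in M}\,[-\ln P(g|h)]\Big\}.
$$

This is the rule of Ref. [1]. When several conditional probabilities apply, we use the largest, as is standard [11].

Let $M_{-1}$ and $M_0$ be the MWPM estimates on $\mathcal L_Z$ and $\mathcal L_X$. At step $k\ge1$, IRMWPM replaces $M_{k-2}$ by an estimate $M_k$ of minimum weight under $w(\cdot|M_{k-1})$. Two steps make one iteration. The *convergence time* $\tau$ is the last step with $M_k\ne M_{k-2}$, and $\tau=\infty$ if changes never cease.

### B. Theoretical guarantees of IRMWPM

Below, $p_0>0$ is a constant independent of $L$. Implied constants in Theorems 1–3 may depend on $p$.

The convergence proof in Ref. [1] evaluates one joint weight in two ways. This requires both lattices to credit the same total discount to a pair of estimates. Under circuit-level noise they need not, and the iteration can cycle.

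**Theorem 1 (Cycles).** Consider circuit-level noise.

(a) For $p\le10^{-3}$ and large $L$, there are five faults on whose syndrome $\tau=\infty$, however ties are broken.

(b) For each fixed $0<p\le p_0$, $\Pr(\tau=\infty)\to1$ as $L\to\infty$.

With high probability these cycles do not affect the logical outcome.

**Theorem 2 (Threshold).** In all three models and for $p\le p_0$, the probability that any of the estimates $M_{-1},M_0,M_1,\dots$ has a logical error is $e^{-\Omega(L)}$.

In the two simpler models, the open problem has a positive answer. We say that ties are broken *conservatively* if $M_k$ is a minimizer that differs from $M_{k-2}$ in the fewest edges. An infinitesimal perturbation of the weights achieves this.

**Theorem 3 (Polylogarithmic convergence).** Let $0<p\le p_0$, and break ties conservatively.

(a) With probability at least $1-1/L$, we have $\tau=O(\log^4L)$ under code capacity noise and $\tau=O(\log^6L)$ under phenomenological noise.

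(b) Under phenomenological noise, some syndromes have $\tau=\Omega(L)$, and $\tau=\Omega(\log^{1/3}L)$ with probability tending to one.

### C. IRMWPM with a descent test

Theorem 1 shows that the circuit-level iteration must be changed if it is to converge. For estimates $x$ and $z$ on the two lattices, define the joint weight

$$
J(x,z)=\min\Big[\sum_{\text{pairs }(g,h)}-\ln P(g,h)+\sum_{\text{unpaired }g}w(g)\Big].
$$

The minimum runs over all sets of disjoint correlated pairs with $g\in x$ and $h\in z$, so it is a bipartite matching problem. For $0<\beta\le1$, put

$$
\Phi(x,z)=\beta J(x,z)+(1-\beta)\,[w(x)+w(z)].
$$

A *loop* is a simple cycle or a simple path between two boundary edges. Edge sets are added modulo 2.

**Algorithm 1 (Descent IRMWPM),** with parameters $\lambda>0$ and $\beta$.

1. Find an estimate with the fewest edges on each lattice. If both have at most $\lfloor(L-1)/2\rfloor$ edges, return them.
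2. Compute $M_{-1}$ and $M_0$.
3. For $k=1,2,\dots$, let $\widetilde M$ minimize $w(\cdot|M_{k-1})$. Split $\widetilde M+M_{k-2}$ into edge-disjoint loops, and set $M_k=M_{k-2}$. For each loop $\gamma$ in turn, add $\gamma$ to $M_k$ if both of the following hold:
   - (i) doing so lowers $\Phi$ by at least $\lambda|\gamma|$;
   - (ii) either $k\le2$, or $\gamma$ has an edge correlated with an edge of a loop accepted at step $k-1$.
4. Stop at the first step $k\ge2$ that accepts no loop, and return $M_{k-1}$ and $M_k$.

The algorithm always halts, since $\Phi\ge0$.

**Theorem 4 (Logarithmic convergence).** For each $\lambda>0$ there are $p_1>0$ and $C$ such that the following hold in all three models, for $p\le p_1$ and all $0<\beta\le1$.

(a) Algorithm 1 corrects every set of at most $\lfloor(L-1)/2\rfloor$ faults.

(b) A given edge changes at step $k$ or later with probability at most $2e^{-\lambda(k-1)/4}$. Hence, with probability at least $1-\delta$, the algorithm stops within $(4/\lambda)\ln(CL^3/\delta)+2$ steps.

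(c) The logical error rate is at most
$$
CL^3\big[Cp\ln^3(1/p)\big]^{L/(2+\beta)}.
$$

The exponent in (c) is $L/3$ when correlations count in full. For $\beta=1/\ln(1/p)$ it can be replaced by $L/2$, at the price of a larger $C$.

The test still admits corrections that MWPM misses. For example, take code capacity noise, odd $L\ge5$ and $\beta=1$. Put $Y$ errors on qubits $1,3,\dots,L$ of the central row that supports a logical $Z$. MWPM matches the $X$ part correctly, but chooses the even qubits for the $Z$ part and fails. For small $p$, step $k=1$ proposes the whole row as a loop. This lowers $J$ by $\frac{L-1}{2}\ln(1/p)-O(L)$, so the loop is accepted and the error is corrected.

## III. Discussion

The convergence of IRMWPM is governed by whether its two lattices share one objective. When they do, polylogarithmically many iterations suffice with high probability. Under circuit-level noise they do not, and the multiple discounts identified in Ref. [11] create cycles. The descent test supplies a common objective and improves finite-time convergence to $O(\log L)$ steps.

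The proof of Theorem 4 never uses how the proposal $\widetilde M$ was obtained. It therefore also covers zero-weight discounts and the reweighting rules of Refs. [9,11].

These results have limits. The constants $p_0$ and $p_1$ are not optimized. We report no simulations, so the effect of the test on accuracy at $p\approx10^{-3}$ remains to be measured. Theorem 4(a) comes from line 1 of the algorithm, whereas (b) and (c) concern the iteration itself. Theorems 2 and 3 use the likelihood weights, and not the simplification that sets discounted weights to zero.

Finally, the pseudocode in Ref. [1] also stops when any earlier estimate recurs. That rule exits a cycle without reaching a fixed point. We do not bound its stopping time under circuit-level noise.

## IV. Method

### A. Preliminaries

#### 1. Noise models

We use the $[[L^2+(L-1)^2,1,L]]$ code. Fault locations fail independently.

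- **Code capacity.** Each data qubit is depolarized with probability $p$, and one perfect round of measurements follows.
- **Phenomenological.** In each of $L$ rounds, each data qubit is depolarized with probability $p$, and each outcome is flipped with probability $2p/3$.
- **Circuit level [1].** In each of $L$ rounds, each measurement qubit interacts with its neighbors in the order north, west, east, south. Each CNOT is followed by two-qubit depolarizing noise of rate $p$, and each outcome is flipped with probability $p$. Each data qubit idles once per round, with depolarizing noise of rate $p$.

Perfect rounds close the time boundaries. The lattices have dimension $D=2$ in the first model and $D=3$ in the others.

All nonzero $P(g)$ and $P(g,h)$ are within a constant factor of $p$. Their negative logarithms therefore lie in an interval $[\omega_-,\omega_+]$ with $\omega_\pm=\ln(1/p)+O(1)$.

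Moreover, $P(g|h)\le1/2$. To see this, fix a depolarizing location and the Pauli component that flips $h$. The components of the other type are equally likely and act linearly on the edges, so at least as many flip nothing as flip $g$. For small $p$, all weights thus lie in $[\ln2,\omega_+]$.

#### 2. Loops and dense sets

Let $E$ denote the set of flipped edges on the lattice under discussion. For any estimate $M$, the set $M+E$ splits into edge-disjoint loops. A logical error requires a loop joining opposite boundaries, which has at least $L$ edges.

Define a graph $\Gamma$ whose nodes are the fault locations and the edges of both lattices. Two edges are adjacent if they share a check node or are correlated. A location is adjacent to every edge it can flip. The graph has $O(L^3)$ nodes, and its balls of radius $r$ have $O((r+1)^D)$ nodes.

Let $f(B)$ be the number of faulty locations in a set $B$ of nodes. A nonempty connected set $B$ is *$\rho$-dense* if $|B|\le\rho f(B)$.

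### B. Confinement of the estimates

**Lemma 1.** There is a constant $C_0$ with the following property. Let $\rho\ge1$ and suppose $q=C_0\rho^3p\le1/2$. Then a given node $v$ lies in a $\rho$-dense set $B$ with $f(B)\ge m$ with probability at most $2q^m$.

*Proof.* Suppose $f(B)=j$. Walk around a spanning tree of $B$ from $v_0=v$, and list the faulty locations $v_1,\dots,v_j$ in order of first visit. Then $\sum_i\mathrm{dist}(v_{i-1},v_i)\le2\rho j$. The number of sequences obeying this inequality is at most

$$
e^{2j}\Big(\max_u\sum_{u'}e^{-\mathrm{dist}(u,u')/\rho}\Big)^j\le(C_0\rho^3)^j,
$$

by the bound on balls. The $j$ distinct locations are all faulty with probability at most $p^j$. Summing over $j\ge m$ proves the claim. ∎

Until Section IV E, fix

$$
\rho=2+\omega_+/\ln2,\qquad q=C_0(2\rho)^3p .
$$

Since $q=O(p\ln^3(1/p))$, we can choose $p_0\le10^{-3}$ so that $q\le1/2$ for all $p\le p_0$. The *hull* $H$ is the union of all $\rho$-dense sets. It depends only on the faults.

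**Lemma 2.** (a) Let $M$ be a minimum-weight estimate for any weights in $[\ln2,\omega_+]$. Then every loop in $M+E$ lies in a $\rho$-dense set, and $M\cup E\subseteq H$.

(b) The component of $H$ containing a given node reaches distance $r$ from it with probability at most $2q^{r/(2\rho)}$.

*Proof.* (a) Let $\gamma\subseteq M+E$ be a loop, and put $n=|\gamma\cap E|$. Since $M+\gamma$ is also an estimate, $\gamma\cap M$ weighs no more than $\gamma\cap E$. Hence $|\gamma\cap M|\le n\omega_+/\ln2$.

For each edge of $\gamma\cap E$, add to $\gamma$ a location that flipped it. These $n$ locations are distinct, so the resulting set is $\rho$-dense. A flipped edge together with such a location is also $\rho$-dense.

(b) Take a shortest sequence of $\rho$-dense sets that leads from the node to distance $r$, with consecutive sets intersecting or adjacent. By minimality, sets whose indices differ by two or more are disjoint. Either the odd-indexed or the even-indexed sets cover at least half of the union $V$. Therefore $f(V)\ge|V|/(2\rho)\ge r/(2\rho)$. Apply Lemma 1 with $2\rho$. ∎

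*Proof of Theorem 2.* By Lemma 2(a), a logical error at any step implies a $\rho$-dense set with at least $L$ nodes. By Lemma 1, such a set exists with probability $O(L^3)\,q^{L/\rho}$. ∎

The next lemma turns a bad fault pattern into typical behavior.

**Lemma 3.** Let $D=3$ and fix $0<p\le p_0$. There is $c>0$ with the following property. Let $F$ be a bulk pattern of at most $\ell$ faults, all within distance $\ell$ of a center node, where $\ell\le c\ln^{1/3}L$. With probability $1-o(1)$, there is a region in which the estimates form a run of IRMWPM on a translate of $F$ alone.

*Proof.* The hull of $F$ alone, together with its neighbors, lies within distance $r=(\rho+1)\ell+1$ of the center. Let $b\ge2$ be a large constant. Call a translate of the center *good* if two conditions hold:

1. The faults within distance $r+b\rho\ell$ are exactly the translate of $F$.
2. No set with between $b\rho\ell$ and $\sqrt L$ nodes comes within distance $r$ and is $2\rho$-dense with respect to the faults outside that ball.

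The two conditions are independent. The first has probability $e^{-O(\ell^3)}$. By Lemma 1, the second fails with probability $O(r^3)q^{b\ell/2}$, which is at most $1/2$ for large $b$.

Being good depends only on faults within distance $O(\sqrt L)$, so there are $\Omega(L^{3/2})$ independent trials. For small $c$, one succeeds with probability $1-o(1)$. Also with probability $1-o(1)$, no $\rho$-dense set has more than $\sqrt L$ nodes.

Assume both events. Suppose a $\rho$-dense set comes within distance $r$ of the good center and contains an outside fault. It then has more than $b\rho\ell$ nodes, and hence at least $2\ell$ faults. At least half of these are outside, contradicting condition 2.

The hull $K$ of $F$ alone is therefore a union of components of $H$. So $M_k\cap K$ has the syndrome of $F$, and the weights on $K$ depend only on $M_{k-1}\cap K$. By Lemma 2(a), every optimum for $F$ alone lies in $K$. Thus $M_k\cap K$ is such an optimum, since otherwise it could be replaced by one. ∎

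### C. Code capacity and phenomenological noise

In these models an edge has at most one correlated partner, with which we identify it. Ordinary edges have weight $w_0=\ln(3/(2p))$, and discounted edges have weight $\ln2$. The identity behind the monotonicity arguments of Refs. [1,7] then holds exactly:

$$
J(x,z)=w_0|x\cup z|+(\ln2)|x\cap z|=w(z)+w(x|z)=w(x)+w(z|x).\tag{1}
$$

*Proof of Theorem 3(a).* By Lemma 2(b), with probability at least $1-1/L$ every component $K$ of $H$ has radius $O(\log L)$. It then has $O(\log^DL)$ nodes. Let $J_K$ be the joint weight of the estimates restricted to $K$.

Each loop of $M_k+M_{k-2}$ lies in one component. It strictly lowers the weight at step $k$, since otherwise undoing it would give a minimizer closer to $M_{k-2}$. By Eq. (1), $J_K$ strictly decreases whenever the estimate on $K$ changes.

Suppose $K$ is unchanged at a step $k\ge2$. Step $k+1$ then sees the same weights on $K$ as step $k-1$, whose output admitted no improving loop. So $K$ is unchanged at step $k+1$, and by induction at all later steps.

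By Eq. (1), $J_K$ takes at most $(|K|+1)^2$ values. Hence $\tau=O(\log^{2D}L)$. ∎

If the two weights are fixed positive integers with ratio at most $\omega_+/\ln2$, then $J_K$ takes only $O(|K|)$ values. The bound improves to $O(\log^DL)$.

*Proof of Theorem 3(b).* We build a chain of strings in which each change triggers the next.

**Construction.** Place the nodes of $\mathcal L_X$ on $\mathbb Z^3$ and those of $\mathcal L_Z$ on $(\mathbb Z+\frac12)^2\times\mathbb Z$. Spatial edges are correlated when their midpoints coincide. Rescale the weights to $1$ and $1-\eta$, where $2/3<\eta<1$ for $p\le p_0$. The map

$$
\sigma(x,y,t)=(y+24.5,\ x-0.5,\ 2-t)
$$

exchanges the two lattices.

Let $S_0$ be the straight string from $(0,0,0)$ to $(33,0,0)$. Its *detour* steps up to $t=1$, runs parallel to it for 33 edges, and steps back. Its two *pins* are the edges of $\mathcal L_Z$ with midpoints $(16.5,0,1)$ and $(32.5,0,1)$. For $0\le i<n$, let $S_i$, its detour and its pins be the images under $\sigma^i$. The error consists of all strings and pins, plus an extra pin at $(0.5,0,1)$.

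Number the 33 parallel edges of each detour. The pins discount edges 17 and 33. Edge 25 for $S_i$ is correlated with edge 1 for $S_{i+1}$. The extra pin discounts edge 1 for $S_0$.

The pattern has $O(n)$ faults and diameter $O(n)$. For $n$ up to a small multiple of $L$, it can be placed so far from the boundaries that no optimal estimate reaches them.

**One step.** Suppose the previous estimate is the true error with some strings replaced by their detours. We analyze an $X$ step; a $Z$ step is the same after applying $\sigma$. An optimal estimate differs from $E$ by loops whose cost, the weight of $\gamma\setminus E$ minus that of $\gamma\cap E$, is nonpositive.

A *slice* is the set of $x$-directed edges with a given midpoint coordinate $x$. A loop crosses each slice an even number of times. Discounted edges occur only at $t\in\{1,2\}$ and in the *special* slices $x\in8\mathbb Z+\frac12$.

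The strings and pins of $\mathcal L_X$ lie in distinct rows $y\in8\mathbb Z$, with the strings in $24\mathbb Z$. Each crosses at most five special slices. Consecutive strings share seven other slices, and nonconsecutive strings share none.

Suppose $\gamma$ uses edges of $j\ge2$ of these objects, of which $j'$ are strings, and put $a=\max(j'-1,0)$. The special slices contribute at least $-5j$ to the cost, and the other slices at least $-14a$. The number of $y$-directed edges is at least

$$
\max\{16(j-1),\,48a\}\ge\tfrac{32}{3}(j-1)+16a .
$$

The cost is therefore positive. It is also positive if $\gamma$ meets no object, or just one pin.

Now suppose $\gamma$ meets just one string, and has $T$ edges directed along $y$ or $t$. Then $T$ is even, and the cost is at least $T-5\eta$. If $T\le4$, the loop stays within two rows of the string, where only four of the string's slices contain discounted edges. The cost is then at least $T-4\eta$.

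So a nonpositive cost forces $T=2$, and $\gamma$ is a rectangle of height one. Its opposite side must lie along the detour and contain at least three discounted edges, since $2\eta<2<3\eta$.

Thus $S_i$ stays in place if neither neighbor uses its detour and $i\ne0$. If its predecessor does, or if $i=0$, then edges 1, 17 and 33 are discounted. The full detour is then the unique best choice, since two edge-disjoint loops cannot each contain three of the at most four discounted edges.

**Conclusion.** Without discounts every loop has positive cost, so $M_{-1}$ and $M_0$ equal the true error. By induction, $S_i$ first moves to its detour at step $i+2$. Hence $\tau=n+1$. Taking $n=\Omega(L)$ gives the first claim, and Lemma 3 gives the second. ∎

### D. Circuit-level noise

#### 1. The decoding lattices

Place the nodes of $\mathcal L_X$ at (odd, even, integer) coordinates $(x,y,t)$, and those of $\mathcal L_Z$ at (even, odd, integer). North is $+y$ and east is $+x$. We write $\mathsf g[x,y,t]$ for the edge of type $\mathsf g$ with that midpoint. The six types are listed in Table I. Put $\epsilon=p/15$.

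Consider a measurement qubit, with coordinates taken relative to it. We propagate the Pauli errors after each of its CNOTs through the rest of the round. The three nontrivial errors of the type it detects flip the edges in the middle column below. The three of the other type flip those in the last column.

| CNOT | Own lattice | Other lattice |
|---|---|---|
| N | $\mathsf b[0,1,0],\ \mathsf c[0,1,\frac12],\ \mathsf a[0,0,\frac12]$ | $\mathsf d[0,1,0]$ twice, none |
| W | $\mathsf d[-1,0,0],\ \mathsf e[-1,0,\frac12],\ \mathsf a[0,0,\frac12]$ | $\mathsf c[-1,0,\frac12],\ \mathsf d[0,1,0],\ \mathsf f[0,0,\frac12]$ |
| E | $\mathsf e[1,0,\frac12],\ \mathsf d[1,0,1],\ \mathsf a[0,0,\frac12]$ | $\mathsf c[1,0,\frac12],\ \mathsf f[0,0,\frac12],\ \mathsf d[0,-1,1]$ |
| S | $\mathsf c[0,-1,\frac12],\ \mathsf b[0,-1,1],\ \mathsf a[0,0,\frac12]$ | $\mathsf d[0,-1,1]$ twice, none |

Each of the 15 faults of a CNOT has probability $\epsilon$. A measurement fault adds $15\epsilon$ to an $\mathsf a$ edge. An idle adds $10\epsilon$ to each of the $\mathsf b$ and $\mathsf d$ edges on its qubit, and $5\epsilon$ to their joint probability. Summing gives Table I, whose ratios reproduce all 32 conditional probabilities tabulated in Ref. [1].

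**Table I.** Bulk edges of either lattice.

| Type | Displacement | $P(g)/\epsilon$ | Partner, midpoint offset: $P(g,h)/\epsilon$ |
|---|---|---|---|
| $\mathsf a$ | $(0,0,1)$ | 31 | $\mathsf d,\pm(0,1,-\frac12)$: 3; $\mathsf c,\pm(1,0,0)$: 1; $\mathsf f,0$: 2 |
| $\mathsf b$ | $(0,2,0)$ | 18 | $\mathsf d,0$: 9 |
| $\mathsf c$ | $(0,-2,1)$ | 16 | $\mathsf d,\pm(0,0,\frac12)$: 3; $\mathsf e,0$: 2; $\mathsf a,\pm(1,0,0)$: 1 |
| $\mathsf d$ | $(2,0,0)$ | 42 | $\mathsf b,0$: 9; $\mathsf c,\pm(0,0,\frac12)$: 3; $\mathsf a,\pm(0,1,-\frac12)$: 3; $\mathsf d,\pm(1,1,0)$: 2; $\mathsf e,\pm(1,1,-\frac12)$: 1; $\mathsf f,\pm(1,0,\frac12)$: 1 |
| $\mathsf e$ | $(2,0,1)$ | 8 | $\mathsf c,0$: 2; $\mathsf d,\pm(1,1,-\frac12)$: 1; $\mathsf f,\pm(1,0,0)$: 1 |
| $\mathsf f$ | $(-2,-2,1)$ | 8 | $\mathsf a,0$: 2; $\mathsf d,\pm(1,0,\frac12)$: 1; $\mathsf e,\pm(1,0,0)$: 1 |

Both lattices and Table I are invariant under inversion through the origin.

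#### 2. A cycle

*Proof of Theorem 1.* Let $s=(-1,0,-1)$ and $u=(-2,1,-1)$. Take detection events at $\pm s$ on $\mathcal L_X$ and at $\pm u$ on $\mathcal L_Z$, far from the boundaries. Define

$$
\begin{aligned}
A&=\{\mathsf a[-1,0,-\tfrac12],\ \mathsf e[0,0,\tfrac12]\},\\
B_1&=\{\mathsf d[-1,1,-1],\ \mathsf c[0,0,-\tfrac12],\ \mathsf e[1,-1,\tfrac12]\},\\
B_2&=\{\mathsf c[-2,0,-\tfrac12],\ \mathsf d[-1,-1,0],\ \mathsf e[1,-1,\tfrac12]\}.
\end{aligned}
$$

Five faults at distinct locations, one for each edge of $A\cup B_1$, produce this syndrome.

Each optimal estimate is a path between the two events. It maximizes the *value* $e^{-\text{weight}}$, a product of edge probabilities. An undiscounted edge contributes at most $42\epsilon$. A discounted edge contributes at most $1/4$, since the sets above contain no $\mathsf b$ edge.

The only two-edge paths from $s$ to $-s$ are $A$ and its inversion $-A$. They have value $248\epsilon^2>(42\epsilon)^3$. By symmetry, we may assume $M_0=A$.

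**The response to $A$ is $B_1$ or $B_2$.** The $\mathsf a$ edge of $A$ discounts edges among

$$
u,\ (0,1,-1),\ (-2,-1,0),\ (0,-1,0).
$$

The $\mathsf e$ edge discounts edges among the disjoint set

$$
(0,1,0),\ (2,1,0),\ (0,-1,1),\ (-2,-1,1).
$$

Neither set contains $-u$, so the last edge of any path is undiscounted.

If it is the only undiscounted edge, it starts in the first set. There the only neighbor of $-u$ is $(0,-1,0)$. The best discounted paths to that node use one $\mathsf c$ edge and one $\mathsf d$ edge. This gives $B_1$ and $B_2$, each of value $24\epsilon/31^2$.

No two-edge path joins $\pm u$. A path with exactly two undiscounted edges therefore has value at most $42\cdot31\epsilon^2/4$, unless both are of type $\mathsf d$. In that case it needs two further edges to advance in time, and has value at most $42^2\epsilon^2/16$. With more undiscounted edges, the value is at most $(42\epsilon)^3$. For $p\le10^{-3}$, all these values are below $326\epsilon^2<24\epsilon/31^2$.

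**The response to either $B_i$ is $-A$.** The edges of $B_2$ discount edges among the following nodes:

- $\mathsf c$ edge: $s,\ (-1,0,0),\ (-3,0,-1),\ (-3,0,0)$;
- $\mathsf d$ edge: $s,\ (-1,0,0),\ (1,0,0),\ (-1,-2,0),\ (-3,-2,0),\ (-1,-2,1)$;
- $\mathsf e$ edge: $(1,0,0),\ (3,0,0),\ (-1,-2,1),\ (1,-2,1)$.

The first two edges of $B_1$ discount only edges with $t\le0$. In both cases, then, the last edge of a path to $-s$ is undiscounted. Paths with two or more undiscounted edges have value at most $(42\epsilon)^2<31\epsilon/42$. It remains to compare paths with exactly one.

Given $B_1$, the path $-A$ has value $31\epsilon/8$. The path $A$ has value at most $2\epsilon$, and longer paths at most $42\epsilon/16$. So $-A$ is the unique optimum.

Given $B_2$, the path $-A$ has value $31\epsilon/42$, while $A$ has value $24\epsilon/42$. Paths with four or more edges have value at most $42\epsilon/64$. A three-edge path reaches $-s$ from one of three nodes:

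- From $(-1,0,0)$, its value is at most $8\epsilon/16$.
- From $(1,0,0)$, it must pass through $(-1,0,0)$, and its value is $\frac3{42}\cdot\frac2{42}\cdot31\epsilon$.
- From $(1,-2,1)$, it must pass through $(1,0,0)$, and its value is $\frac1{42}\cdot\frac14\cdot18\epsilon$.

All these values are below $31\epsilon/42$, so $-A$ is again the unique optimum.

Thus $M_2=-A$. By inversion symmetry $M_4=A$, and the alternation continues forever. This proves (a), and Lemma 3 gives (b). ∎

### E. Theoretical guarantees of the descent test

*Proof of Theorem 4.* (a) With at most $\lfloor(L-1)/2\rfloor$ faults, line 1 returns. On each lattice the residual error has fewer than $L$ edges, so it is logically trivial.

For (b) and (c), first suppose that line 1 does not return. Take the union of the faulty locations, the flipped edges, $M_{-1}$, $M_0$ and all accepted loops. Let $U$ be a component of this union in $\Gamma$, and put $m=f(U)$. On each lattice, $U$ contains at most $m$ flipped edges. Every estimate restricted to $U$ has the same syndrome as those edges.

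Write $x_0=M_0\cap U$ and $z_0=M_{-1}\cap U$. Each has minimum weight $w$ among the edge sets in $U$ with its syndrome, since otherwise the initial matching could be improved. Hence $w(x_0),w(z_0)\le m\omega_+$.

Correlated edges are adjacent, so $\Phi$ is a sum of nonnegative terms $\Phi_U$ over components. Initially,

$$
\Phi_U\le w(x_0)+w(z_0)\le2m\omega_+.\tag{2}
$$

Each accepted loop lies in one component. By test (i), the accepted loops in $U$ have total length at most $2m\omega_+/\lambda$. Put $\kappa=\omega_+/\omega_-$. Then

$$
|U|\le\rho'm,\qquad \rho'=3+2\kappa+2\omega_+/\lambda .
$$

So every component is $\rho'$-dense. Lemma 1 applies with $q'=C_0\rho'^3p=O(p\ln^3(1/p))$. Choose $p_1$ so that $q'\le\min\{1/2,\,e^{-\omega_+/2}\}$ for all $p\le p_1$.

(b) Suppose an edge changes at a step $j\ge k\ge2$. By test (ii), its component contains a loop accepted at each of the steps $2,\dots,j$. Therefore $k-1\le2m\omega_+/\lambda$. By Lemma 1, this has probability at most

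$$
2\,q'^{\,\lambda(k-1)/(2\omega_+)}\le2e^{-\lambda(k-1)/4}.
$$

A union bound over the $O(L^3)$ edges gives the stopping time.

(c) Let $x$ and $z$ be the final estimates restricted to $U$. Since $P(g,h)\le P(h)$, we have $J(x,z)\ge w(z)$. Together with $w(x)\ge w(x_0)$, this gives

$$
\Phi_U\ge(1-\beta)\,w(x_0)+w(z).
$$

As $\Phi_U$ never increases, Eq. (2) yields

$$
w(z)\le\beta\,w(x_0)+w(z_0)\le(1+\beta)\,m\omega_+ .
$$

Thus $|z|\le(1+\beta)\kappa m$, and by symmetry the same bound holds for $|x|$. A logical error places a residual loop of at least $L$ edges in one component. That component has

$$
m\ge\frac{L}{1+(1+\beta)\kappa}.\tag{3}
$$

If instead line 1 returns a wrong answer, the residual error contains a loop of at least $L$ edges, at least half of them flipped. Adding their fault locations gives a $3$-dense set with at least $L/2$ faults. This set is $\rho'$-dense and also obeys Eq. (3).

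By Lemma 1, the logical error rate is at most $O(L^3)\,q'^{\,L/(1+(1+\beta)\kappa)}$. Finally, $\kappa=1+O(1/\ln(1/p))$ and $q'\ge p$. Replacing $\kappa$ by $1$ in the exponent therefore costs only a factor $e^{O(L)}$, which is absorbed into $C$. ∎

## References

[1] Y. Tian, Y. Zheng, X. Wang, and C.-Y. Lai, Enhancing fault-tolerant surface code decoding with iterative lattice reweighting, arXiv:2509.06756.

[2] E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math. Phys. **43**, 4452 (2002).

[3] D. S. Wang, A. G. Fowler, and L. C. L. Hollenberg, Phys. Rev. A **83**, 020302(R) (2011).

[4] A. G. Fowler, Phys. Rev. Lett. **109**, 180502 (2012).

[5] A. G. Fowler, Optimal complexity correction of correlated errors in the surface code, arXiv:1310.0863.

[6] N. Delfosse and J.-P. Tillich, A decoding algorithm for CSS codes using the X/Z correlations, arXiv:1401.6975.

[7] Y. Yuan and C.-C. Lu, A modified MWPM decoding algorithm for quantum surface codes over depolarizing channels, arXiv:2202.11239.

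[8] A. deMarti iOlius, J. Etxezarreta Martinez, P. Fuentes, and P. M. Crespo, Phys. Rev. A **108**, 022401 (2023).

[9] Z. Tobias and B. Placke, Information-optimal correlated decoding of quantum LDPC codes, arXiv:2612.29412.

[10] Z. Yi, X. Yang, S. Zhang, Y. Ma, and F. Chen, Diting: Improved correlated matching with high accuracy for surface codes, arXiv:2612.28191.

[11] C. Hernando-Fuente, J. Majaniemi, E. van Nieuwenburg, and F. Frohnert, Correlated decoding loses the surface code's effective distance below threshold, arXiv:2610.26785.

[12] M. Webber, S. Sadana, M. A. Lane, L. J. Robson, and A. O'Rourke, High-accuracy propagation-assisted local decoding for fast transversal Clifford circuits, arXiv:2610.26784.

[13] N. Shutty, M. Newman, and B. Villalonga, Efficient near-optimal decoding of the surface code through ensembling, arXiv:2401.12434.

[14] C. Jones, Improved accuracy for decoding surface codes with matching synthesis, arXiv:2408.12135.

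[15] A. A. Kovalev and L. P. Pryadko, Phys. Rev. A **87**, 020304(R) (2013).

[16] D. Gottesman, Quantum Inf. Comput. **14**, 1338 (2014).

[17] O. Fawzi, A. Grospellier, and A. Leverrier, Efficient decoding of random errors for quantum expander codes, in Proc. STOC (2018).

[18] J. T. Cox, A. Gandolfi, P. S. Griffin, and H. Kesten, Ann. Appl. Probab. **3**, 1151 (1993).

[19] J. B. Martin, Stochastic Process. Appl. **98**, 43 (2002).
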